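# Convergent extrapolation of star-graph series for random Potts models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a provably convergent extrapolation of the star-graph series for random-bond $q$-state Potts ferromagnets. The series is ordered in the bond concentration at fixed temperature, and its terms are multiplied by explicit, model-independent weights. In two and three dimensions, for any $q\ge1$ and any uncorrelated coupling distribution, the resulting polynomials converge to the exact quenched susceptibility throughout the phase of finite correlation length, including its Griffiths region. The error decreases faster than any power of the order. For the diluted Ising model this phase is exactly the region of finite susceptibility, so that the transition line and the exponent $\gamma$ become limits of explicit expressions in the series coefficients.

PACS: 05.50.+q, 64.60.Fr, 75.10.Hk

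## 1. Introduction

Star-graph expansions treat the quenched average and the infinite-volume limit exactly at each order. Hellmund and Janke [1] used them to obtain the susceptibility series $\chi=\sum_n a_n(p)v^n$ of the bond-diluted Ising and Potts models to orders 19 and 18, with the dilution $p$ symbolic. They later reached order 21 for the three-dimensional Ising model and estimated $\gamma=1.305(5)$ [2], while simulations give about $1.34$ [3]. The uncontrolled step is the extrapolation. Ratio, Padé and differential approximants presuppose a simple singularity structure, whereas rare undiluted regions are expected to cause Griffiths singularities [4] between the pure and the diluted transition temperature. Ref. [1] raises this objection, and Ref. [2] states that the systematic error could not be estimated.

Rigorous results so far do not remove it. Analyticity of the susceptibility up to the transition is known for percolation [5] and, recently, for pure Potts models [6], building on Ref. [7]. With disorder, modified cluster expansions give exponential clustering and infinite differentiability in parts of the Griffiths region [8–10]. But a smooth function need not be determined by its series. Summability has been shown for a zero-dimensional disordered model [11]. We know of no such result for a three-dimensional lattice ferromagnet in its Griffiths region.

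In this work we prove one. At fixed temperature, quenched averages are quasi-analytic in the concentration for $d\le3$ (Theorem 1). An explicit linear summation of the star-graph series therefore converges to them, with an error bound (Theorem 2). For the Ising model it converges at all temperatures above the transition, for every dilution (Theorem 3). No form of the critical singularity is assumed.

## 2. Model

Consider the $q$-state Potts model on $\mathbb Z^d$, $d\ge2$, with couplings $J_e\ge0$ and bond variables

$$v_e=\frac{e^{\beta J_e}-1}{e^{\beta J_e}-1+q}=\eta_eu_e .$$

All $\eta_e$ and $u_e$ are independent. We have $\eta_e=1$ with probability $\rho$ and $\eta_e=0$ otherwise, and $u_e$ has an arbitrary law $\nu$ on $[0,1)$. Bond dilution is the case $\nu=\delta_v$, $\rho=1-p$. A general random-bond ferromagnet is the case $\rho=1$. Brackets $[\cdots]$ denote the disorder average.

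In the cluster representation, defined for real $q\ge1$, a set $\omega$ of open bonds with $c(\omega)$ connected components has probability

$$\phi(\omega)\propto q^{c(\omega)}\prod_{e\in\omega}qv_e\prod_{e\notin\omega}(1-v_e).$$

Let $K_x$ be the open cluster of $x$, let $|K_x|$ be its number of sites, and put $\Lambda_R=\{-R,\dots,R\}^d$. We study

$$O(\rho)=\lim_{R\to\infty}O_R(\rho),\qquad O_R(\rho)=\big[\phi_{\Lambda_R}(g(K_0))\big],\tag{1}$$

where $|g(K)|$ is bounded by a polynomial in $|K|$. The choice $g(K)=|K|$ gives $\chi$. Other choices give the two-point function, its second moment and the internal energy.

For a finite set $D$ of sites, $\partial D$ consists of those with a neighbour outside $D$. We write $\phi^1_D$ for the measure in $D$ with $\partial D$ wired together. Two standard facts will be used [12].

* **(a)** Given the bonds outside $D$, those inside follow the cluster measure with some partial wiring of $\partial D$. Probabilities of increasing events grow with the wiring and with the couplings.
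* **(b)** Given $K_x=K$, the remaining bonds follow the cluster measure in which all couplings touching $K$ are zero.

We call $\rho$ *paramagnetic* if

$$\theta_n(\rho)=\big[\phi^1_{\Lambda_n}(0\leftrightarrow\partial\Lambda_n)\big]$$

decays exponentially in $n$. This is the meaning of "finite correlation length" here. By (a), these $\rho$ form an interval starting at $0$. On it, all moments of $|K_0|$ are bounded uniformly in $R$, and the limit (1) exists.

Tile the lattice with blocks of $L^d$ sites, and measure the distance between blocks by the maximum norm of their integer labels. Let $B^+$ be the union of the $3^d$ blocks within distance 1 of $B$, and put $\epsilon(B)=\phi^1_{B^+}(B\leftrightarrow\partial B^+)$. By (a),

$$[\epsilon(B)]\le L^d\theta_L.\tag{2}$$

Conversely, a path from $0$ to $\partial\Lambda_n$ yields a self-avoiding chain of $j=\lfloor n/L\rfloor-2$ face-adjacent blocks, each joined to its own $\partial B^+$. At least $j/3^d$ of them have congruent labels modulo 3, and hence disjoint sets $B^+$. By (a) and independence,

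$$\theta_n\le\big(2d\,[\epsilon(B)]^{1/3^d}\big)^j.$$

Since $[\epsilon(B)]$ is continuous in $\rho$, and in $v$ when $\nu=\delta_v$, being paramagnetic is an open condition in these parameters.

## 3. Series construction methodology

Expansions in the concentration have a long history [13]. Inclusion–exclusion shows that the coefficient of $\rho^j$ in the polynomial $O_R$ equals, for $R\ge j$,

$$b_j=\sum_G\sum_{G'\subseteq G}(-1)^{j-|G'|}\big[\phi_{G'}(g(K_0))\big].\tag{3}$$

Here $G$ runs over the connected sets of $j$ bonds containing the origin, and the bonds of $G'$ have couplings $u_e$.

For the diluted susceptibility, $\sum_j b_j(v)\rho^j$ is the series $\sum_n a_n(p)v^n$ reordered. Each $b_j(v)$ is rational and is thus determined by the polynomials $a_n$. In $d=3$ the first coefficients are $1$, $6v$, $30v^2$, $150v^3$ and

$$b_4=726v^4+12v^4\,\frac{3(q-2)-2(q-1)(v+v^2+v^3)}{1+(q-1)v^4}.$$

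A star graph with $E$ links contributes to $1/\chi$ only from order $\rho^E$ on [2]. Hence the star graphs with at most $j$ links give $b_0,\dots,b_j$ exactly, provided their weights are kept as rational functions of $v$. The tables of Ref. [2] are truncated in $v$, which is why fixed temperature was not accessible there.

To control this series we generate $K_0$ exactly while inspecting few couplings. The idea of deciding locally and recursing on the boundary only after a failure is due to Anand and Jerrum [14], who assume strong spatial mixing. Here facts (a) and (b) replace that assumption.

Set all couplings outside $\Lambda_R$ to zero. Fix $L$, a threshold $\delta>0$ and an integer $m$. Call a block *bad* if $\epsilon(B)>\delta$, and *good* otherwise. For a site $x$, let $\mathcal A(x)$ consist of its block and of all bad blocks reachable from it by steps of length 1 through bad blocks. Let $D=D(x)$ be the union of the blocks within distance 2 of $\mathcal A(x)$. This set can be found by reading only the couplings inside it.

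Now let $v'\le v$ be any coupling field. A path from $x$ to $\partial D$ meets a block $B$ at distance exactly 1 from $\mathcal A(x)$ and then reaches $\partial B^+$. All such blocks are good, so (a) gives

$$f:=\phi^1_{D,v'}(x\leftrightarrow\partial D)\le\delta|D|.\tag{4}$$

If $K$ avoids $\partial D$, the probability of $K_x=K$ is the probability that all bonds touching $K$ are closed, times a factor independent of the wiring. That event is decreasing. Thus, whatever the bonds outside $D$, the conditional law $\lambda$ of $K_x$ satisfies

$$\lambda(K)\ge\mu(K):=\phi^1_{D,v'}(K_x=K)\,\mathbf 1\{K\cap\partial D=\emptyset\}.\tag{5}$$

The total mass of $\mu$ is $1-f$. A *call* at $(x,v')$ proceeds as follows.

* Find $D=D(x)$ from the original couplings $v$.
* Return $K$ with probability $\mu(K)$. With the remaining probability $f$ the call *fails* and continues.
* Go through the sites $y\in\partial D$ in a fixed order, skipping those in clusters already obtained in this step. Make a call at $(y,v'')$, where $v''$ is $v'$ with the couplings touching those clusters set to zero.
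* Discard from these clusters the bonds inside $D$. What remains determines $\lambda$. Return a sample from $(\lambda-\mu)/f$, a probability measure by (5).

Once $m$ failures have occurred in total, every new call is answered directly by a sample from the exact finite-volume law. The procedure therefore terminates.

**Lemma 1.** *Conditionally on the couplings and on the preceding history, a call at $(x,v')$ returns a cluster with the law of $K_x$ under $\phi_{v'}$.*

*Proof.* Use downward induction on the number of failures at the start of the call. For $m$ failures the claim holds by definition. Otherwise all subcalls start with a larger number and are exact. By (b) they produce the joint law of the clusters of $\partial D$. The output law is then $\mu+f\,\mathbb E[(\lambda-\mu)/f]=\mathbb E\lambda$, which is the law of $K_x$. ∎

Let $\rho_2$ be paramagnetic. Choose $a>0$ such that $L^d\theta_L(\rho_2)\le e^{-2aL}$ for large $L$, and set

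$$\delta=e^{-aL},\qquad m=\lfloor e^{aL/4}\rfloor,\qquad k_L=Lm,\qquad n_L=2dm(9L)^d.$$

By (2) and Markov's inequality, a block is bad with probability at most $\delta$ for every $\rho\le\rho_2$. Below, constants are independent of $L$, $R$ and $\rho\le\rho_2$.

**Lemma 2.** *There are $c>0$ and $L_0$ with the following property. For $L\ge L_0$, the call at $(0,v)$ ends after fewer than $m$ failures and reads at most $n_L$ couplings, except with probability at most $e^{-2ck_L}$.*

*Proof.* Call two blocks linked if their distance is at most 3. Let $\mathcal E$ be the event that some linked set of $2m$ blocks, including the block of the origin, contains at least $m$ bad ones. There are at most $(e7^d)^{2m}$ such sets. Among any $m$ blocks, at least $m/3^d$ have disjoint sets $B^+$. Therefore

$$\Pr(\mathcal E)\le\big(4e^2\,7^{2d}\,\delta^{1/3^d}\big)^m.\tag{6}$$

Fix couplings outside $\mathcal E$, and consider any time before the $m$-th failure. Let $T$ consist of the block of the origin, the blocks of the failed calls, and the bad blocks in the sets $\mathcal A$ of all calls begun so far.

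The set $\mathcal A$ of a failed call lies in $T$, and its subcalls start within distance 2 of it. By induction, $T$ is linked and every region $D$ lies within distance 4 of $T$. Moreover, $T$ has at most $m$ good blocks. If $|T|\ge2m$, a linked subset of size $2m$ containing the block of the origin would realize $\mathcal E$. Hence $|T|<2m$.

It follows that at most $n_L$ couplings have been read, and that every region has at most $V=2m(5L)^d$ sites. By (4), each call fails with conditional probability at most $\delta V$. A failed call makes at most $V$ subcalls, so an $m$-th failure can only occur among the first $mV$ calls. Its probability is at most

$$\binom{mV}{m}(\delta V)^m\le(e\delta V^2)^m\le\big(4e(5L)^{2d}e^{-aL/2}\big)^m.$$

Adding (6) proves the lemma. ∎

We now substitute $\rho=\sin^2t$, which treats both ends of the concentration interval uniformly. Define $c_k$ by the formal identity

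$$\sum_k c_kt^k=\sum_j b_j\sin^{2j}t.$$

Thus $c_k$ involves only the $b_j$ with $j\le k/2$.

**Theorem 1.** *Let $d\ge2$, $q\ge1$ and $\nu$ be arbitrary. Let $\rho_1=\sin^2t_1$ be paramagnetic, with $0<t_1\le\pi/2$. Then $F(t)=O(\sin^2t)$ is smooth on $[0,t_1]$, its Taylor coefficients at $0$ are the $c_k$, and there are constants $C_0,C_1$ such that*

$$|F^{(n)}(t)|\le C_0\,n!\,\big(C_1\log^{(d-1)/2}(n+e)\big)^n\qquad(n\ge0,\ 0\le t\le t_1).\tag{7}$$

*Proof.* Choose a paramagnetic $\rho_2>\rho_1$, or $\rho_2=1$ if $\rho_1=1$. Run the call at the origin, but abort it at the $m$-th failure or before it reads more than $n_L$ couplings. Output $g(K)$ if it finishes and $0$ otherwise. Let $P_L(t)$ be the mean output. Lemmas 1 and 2 and the Cauchy–Schwarz inequality give

$$|O_R(\sin^2t)-P_L(t)|\le Ce^{-ck_L}\qquad(t\text{ real},\ \sin^2t\le\rho_2).\tag{8}$$

Fix the $u_e$ and the auxiliary random numbers. The aborted procedure is then a decision tree in the $\eta_e$, of depth at most $n_L$, which does not depend on $\rho$. Each branching carries the weights $\sin^2t$ and $\cos^2t$. Its output is bounded by a polynomial in $n_L$, since all open bonds of $K$ have been read. For complex $t$ with imaginary part $y$,

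$$|\sin t|^2+|\cos t|^2=\cosh2y\le e^{2y^2}.$$

So $P_L$ is entire, and

$$|P_L(t)|\le Cn_L^{C}e^{2n_Ly^2}.\tag{9}$$

Put $Q_L=P_{L+1}-P_L$, $s=(d-1)/2$ and $r_L=r_0L^{-s}$. Consider the disc of radius $r_L$ about any $t_0\in[0,t_1]$. We have $n_{L+1}\le CL^{2s}k_L$. For small enough $r_0$, (9) therefore gives $|Q_L|\le Ce^{ck_L/4}$ on the disc, and (8) gives $|Q_L|\le Ce^{-ck_L}$ on its real diameter.

In either half-disc, the harmonic measure of the diameter at points with $|t-t_0|\le r_L/2$ is at least $(4/\pi)\arctan2-1>2/5$. The two-constants theorem yields $|Q_L|\le Ce^{-ck_L/4}$ at these points. By Cauchy's estimate,

$$|Q_L^{(n)}(t_0)|\le C\,n!\,(2/r_0)^nL^{sn}e^{-ck_L/4}.$$

We sum this over $L\ge L_0$. For $L\le(8/a)\log(n+e)$, bound $L^{sn}$ by its largest value. For larger $L$ we have $n\le e^{aL/8}$, and so $L^{sn}\le Ce^{ck_L/8}$. The derivatives of $P_{L_0}$ are at most $Cn!$ by (9). Since $O_R(\sin^2t)=P_{L_0}+\sum_{L\ge L_0}Q_L$, this proves (7) for $O_R$, uniformly in $R$.

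By the Arzelà–Ascoli theorem all derivatives converge as $R\to\infty$. This gives (7) for $F$, and (3) identifies its Taylor coefficients. ∎

## 4. Series analysis: techniques and results

For $d\le3$ the exponent of the logarithm in (7) is at most 1, which places $F$ in Denjoy's quasi-analytic class. Such functions can be continued by repeated truncated Taylor expansion, an idea from the classical theory [15]. We give a closed form with an error bound.

For integers $1\le\ell<M$ put $H=\sum_{i=\ell+1}^M1/i$. Throw $k$ balls independently into boxes labelled $\ell+1,\dots,M$, choosing box $i$ with probability $1/(iH)$. Let $w_k$ be the probability that, for every $i$, the boxes with labels at most $i$ together hold fewer than $2^i$ balls. The weights decrease from $w_0=1$ and vanish for $k\ge N:=2^M$. The approximant is

$$S_{\ell,M}(t)=\sum_{k<N}w_k\,c_k\,t^k.\tag{10}$$

For the susceptibility it requires only star graphs with fewer than $N/2$ links.

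**Theorem 2.** *Let $d\le3$ in Theorem 1. If $H\ge16\pi C_1$, then*

$$\sup_{0\le t\le t_1}\big|S_{\ell,M}(t)-O(\sin^2t)\big|\le C_0\,2^{-2^\ell}.\tag{11}$$

*In particular, the model-independent choice $\ell=\lfloor M/\log M\rfloor$ converges at every paramagnetic point, faster than any power of $N$. The choice $\ell=\lceil\alpha M\rceil$, with $\alpha>0$ small enough for the given model and $\rho_1$, has error at most $C_02^{-N^\alpha}$ for large $N$.*

*Proof.* Fix $t>0$ and put $h_i=t/(iH)$. Let $x_M=0$ and $x_{i-1}=x_i+h_i$, so that $x_\ell=t$. Let $F_i(z)$ be the Taylor polynomial of $F(x_i+z)$ of degree less than $2^i$, and let $\Pi_i$ truncate a polynomial to such degrees. Define

$$T_M=F_M,\qquad T_{i-1}(z)=\Pi_{i-1}T_i(z+h_i).$$

Expanding each power by the multinomial theorem shows that $T_\ell(0)=S_{\ell,M}(t)$.

For a polynomial $P=\sum p_jz^j$ write $\|P\|_r=\sum|p_j|r^j$. Then $\|P(\cdot+h)\|_r\le\|P\|_{r+h}$. With $n=2^i$, Taylor's formula and (7) bound the coefficient of $z^j$ in $\Pi_{i-1}F_i(z+h_i)-F_{i-1}(z)$ by

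$$C_0\binom nj h_i^{\,n-j}(2C_1i)^n,$$

because $\log(2^i+e)\le2i$. The norm $\|\cdot\|_{h_i}$ of this polynomial is therefore at most $C_0\varepsilon^{2^i}$, where $\varepsilon=4C_1t/H\le1/8$.

Put $e_i=\|T_i-F_i\|_{h_{i+1}}$ for $i<M$, and $e_M=0$. Since $2h_i/h_{i+1}\le4$,

$$e_{i-1}\le4^{2^i}e_i+C_0\varepsilon^{2^i}.$$

Iterating, and using $\sum_{j<i}2^j<2^i$, we obtain

$$|T_\ell(0)-F(t)|\le e_\ell\le C_0\sum_{i>\ell}(4\varepsilon)^{2^i}\le C_02^{-2^\ell}.$$

Both special choices follow from $H\ge\log\frac{M+1}{\ell+1}$. ∎

### 4.1 Bond-diluted 3D Ising model

For $q=2$ the region of convergence extends to the point where $\chi$ diverges, which is the transition estimated in Refs. [1, 2]. The proof is a disorder-averaged Simon–Lieb inequality [16], obtained from the backbone decomposition [17].

**Theorem 3.** *For $q=2$ and any $d$ and $\nu$, a concentration is paramagnetic if and only if $\chi<\infty$. For $d\le3$, the approximants (10) with $\ell=\lfloor M/\log M\rfloor$ thus converge to $\chi$ wherever it is finite.*

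*Proof.* Only the implication from $\chi<\infty$ needs proof. Let $G$ be the box $\Lambda_{n+r+1}$, $n\ge1$, with its boundary merged into one site $z$. Then $\theta_{n+r+1}=[\langle\sigma_0\sigma_z\rangle_G]$. Let $Z_G$ be the sum of $\prod_{e\in E}v_e$ over bond sets $E$ with all degrees even. The product $Z_G\langle\sigma_0\sigma_z\rangle_G$ is the same sum over sets with odd degree exactly at $0$ and $z$.

Given such a set $E$, start at $0$. At each site, inspect the uninspected bonds in a fixed order and follow the first one in $E$; it exists by parity. Stop at the first site $y\notin\Lambda_r$. This defines a trail $\tau$, which determines the set $\bar\tau$ of inspected bonds. A set $E$ produces $\tau$ exactly when $E\cap\bar\tau=\tau$. Hence

$$\langle\sigma_0\sigma_z\rangle_G=\sum_\tau\zeta(\tau)\,\langle\sigma_y\sigma_z\rangle_{G\setminus\bar\tau},\qquad \zeta(\tau)=\frac{Z_{G\setminus\bar\tau}}{Z_G}\prod_{e\in\tau}v_e.\tag{12}$$

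We have $\partial\log Z_G/\partial v_e=\kappa/(1+\kappa v_e)$, where $\kappa$ is the correlation across $e$ when $e$ is removed. By (a), $\kappa$ is at least as large in $G$ as in $G\setminus\bar\tau$. So $\zeta(\tau)$ decreases in every coupling outside $\bar\tau$. The other factor in (12) increases in these couplings, does not depend on those in $\bar\tau$, and has average at most $\theta_n$. Harris' inequality for independent variables gives

$$\theta_{n+r+1}\le\theta_n\sum_\tau[\zeta(\tau)].$$

Consider the trails with a given last bond $xy$. Setting to zero all couplings except $v_{xy}$ and those inside $\Lambda_r$ can only increase their weights. In the resulting graph, the same decomposition shows that these weights sum to $\langle\sigma_0\sigma_y\rangle=v_{xy}\langle\sigma_0\sigma_x\rangle_{\Lambda_r}$. Therefore

$$\theta_{n+r+1}\le\theta_n\cdot2d\sum_{x\in\partial\Lambda_r}\big[\langle\sigma_0\sigma_x\rangle_{\Lambda_r}\big].$$

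If $\chi<\infty$, the factor multiplying $\theta_n$ is below 1 for some $r$, and exponential decay follows. ∎

Now take $d=3$ and $\nu=\delta_v$, with $v$ at or above the pure critical value $v_0$. By openness, the paramagnetic interval is $[0,\rho_c(v))$ and $\chi(\rho_c,v)=\infty$. As a supremum of continuous increasing functions, $\chi$ diverges as $\rho\uparrow\rho_c$. It is strictly increasing, since attaching one bond to an isolated origin gives $\partial_\rho\chi\ge v(1-\rho)^{2d-1}$.

For $X>1$, let $\rho_M(X)$ be the smallest $\rho$ at which the approximant of Theorem 3 reaches $X$. By uniform convergence, $\rho_M(X)$ tends to the unique solution $\rho(X)$ of $\chi=X$. Consequently

$$\rho_c(v)=\lim_{X\to\infty}\lim_{M\to\infty}\rho_M(X),\qquad \gamma=-\lim_{X\to\infty}\frac{\log X}{\log\big(\rho_c-\rho(X)\big)}.\tag{13}$$

The second formula holds whenever $\gamma$ exists as a logarithmic exponent.

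To see that this is the thermal exponent, we use a single-bond comparison of the kind used in Ref. [18]. For any $q\ge1$, the expectation of an increasing function depends on one coupling as

$$f_0+(f_1-f_0)\frac{(1+\kappa)v_e}{1+\kappa v_e},\qquad f_1\ge f_0,\quad 0\le\kappa\le q-1.$$

Here $f_0$ and $f_1$ are the expectations with $e$ deleted and contracted, and $\kappa/(q-1)$ is the probability that its endpoints are joined when it is deleted. Change the distribution one bond at a time. Averages at $(\rho,v)$ are then at most those at $(\rho',v')$ provided

$$\frac{\rho v}{1+\kappa v}\le\frac{\rho'v'}{1+\kappa v'}\qquad\text{for }\kappa=0\text{ and }\kappa=q-1.\tag{14}$$

The endpoints suffice because the condition is linear in $\kappa$ after clearing denominators.

Let $v_c<1$ be the Ising transition point at concentration $\rho_0=1-p$. For $v<v_c$, (14) gives

$$\chi\Big(\rho_0\frac v{v_c},\,v_c\Big)\le\chi(\rho_0,v)\le\chi\Big(\rho_0\frac{v(1+v_c)}{v_c(1+v)},\,v_c\Big).$$

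By openness $\chi(\rho_0,v_c)=\infty$, so the left inequality shows that $\rho_c(v_c)=\rho_0$. Both outer concentrations lie below $\rho_0$ by an amount of order $v_c-v$. The two exponents therefore coincide.

### 4.2 Bond-diluted 4-state Potts model

Theorem 2 applies to $q=4$, and to every other $q\ge1$, whatever the order of the transition. Its range can be bounded from below explicitly.

For the pure cluster model with $q\ge1$, the wired probability $\theta_n$ decays exponentially whenever $v$ is below the pure transition point $v_0(q)$ [19]. Condition (14) holds with $(\rho',v')=(1,\rho v)$. Hence every point with

$$(1-p)\,v<v_0(q)\tag{15}$$

is paramagnetic. For each $p>0$ this already extends beyond $v_0(q)$, where the Griffiths region begins.

Convergence continues past (15) for as long as the correlation length is finite. If $\chi$ diverges at the end of the paramagnetic interval, as expected in the softened regime, the argument for the first formula in (13) applies unchanged and locates that endpoint. In the first-order regime, (10) converges to the equilibrium susceptibility at every paramagnetic point, but we do not obtain a rule for locating the transition.

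## 5. Discussion

We have shown that in three dimensions the star-graph series with symbolic dilution determines the quenched susceptibility throughout the paramagnetic phase, through a fixed linear formula with an error bound. For the Ising model it also determines the transition line and, if it exists, the exponent $\gamma$.

The restriction to $d\le3$ has a simple origin. An accuracy $e^{-k}$ requires reading about $k\log^{d-1}k$ couplings, and only the square root of the logarithmic factor enters the derivative bound. For $d\ge4$, (7) still holds but no longer implies quasi-analyticity.

Three further limitations remain. For $q\ne2$ we have not proved that the end of the paramagnetic interval coincides with the onset of magnetization. The constants $C_0$ and $C_1$ have not been evaluated, so we give no new numerical estimates and do not claim that (10) outperforms Padé methods at order 21. Finally, the proof uses ferromagnetic monotonicity and does not cover spin glasses.
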